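# Optimal dynamical area laws for quantum and classical entropies in a Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that classical entropies of measurement data display area and volume laws after a quench of a multi-well Bose-Einstein condensate. Standard bounds on entanglement growth say little about this setting, since they require an occupation cutoff and permit a rate proportional to the number $n$ of atoms per well. Here, we prove that the exact dynamics generates entanglement at an average rate of at most order $\ln n$ per boundary bond. This holds at all times, for all regions, and on periodic lattices of any size and dimension, with no cutoff and no Gaussian or semiclassical approximation. Every measured mutual information obeys the same area law. The result follows from a general inequality for anharmonic lattices, in which local fluctuations enter through their logarithm. For the condensate chain, we also prove that the Wehrl mutual information matches the entanglement entropy within constant factors up to times of order $\ln n$, across the crossover from area to volume law. In particular, the rate $\ln n$ is optimal.

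---

*Introduction* — How fast a subregion becomes entangled with its surroundings determines how soon it can thermalize. For spin lattices prepared in a product state, the local entropy is at most proportional to the elapsed time and to the size of the boundary [1,2]. Testing this dynamical area law in large systems is difficult because quantum entropies are hard to measure. Classical entropies of measurement distributions have been proposed as substitutes [3]. Deller *et al.* [4] applied this idea to a chain of spin-1 Bose-Einstein condensates (BECs) with $n=10^3$ atoms per well, and found an area law followed by a volume law. Their evidence comes from a Gaussian model and truncated Wigner simulations, for regions of up to five wells.

Rigorous results have not reached this regime. The small incremental entangling theorem bounds the entanglement rate by the norm of the boundary coupling times the logarithm of the local dimension [5,6]. The logarithm can be dropped for sums of product couplings [7,8]. Bosonic tunneling is unbounded, however, and even a cutoff of order $n$ leaves a rate of order $n$. Large-spin models show that instantaneous rates of this size do occur [9].

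Propagation velocities that remain finite in the classical limit are known for large spins and a truncated Bose-Hubbard model [9,10]. They suggest a much smaller sustained rate, but rely on bounded local variables. Without truncation, the general light cones proven for bosons grow faster than linearly in time [11,12]. Area laws for interacting bosons have been established for gapped chains and thermal states [13,14]. Entropy growth after unstable quenches is understood for quadratic Hamiltonians and within semiclassical expansions [15–18].

Here, we reduce the sustained rate from $n$ to $\ln n$ for the untruncated, interacting dynamics. The proof needs only low local moments and uses no light cone. It gives the area law at all times, including those at which the state is far from Gaussian. A matching lower bound for the Wehrl mutual information shows that the result is optimal and that classical data capture the quantum scaling. Complete proofs are given in the Supplementary Material (SM).

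*Notation* — We set $\hbar=1$. The lattice is $(\mathbb Z/L\mathbb Z)^D$ with $L\ge3$. A region $A$ has $|A|$ sites and is joined to its complement $B$ by $|\partial A|$ bonds. Positive constants $C,c$ may change between occurrences. They never depend on $n$, $L$, $A$ or the time $t\ge0$.

*Multi-well spin-1 BEC* — Each well $j$ carries three modes $a^j_m$, $m=0,\pm1$, with number operators $N^j_m$. We write $N_s=N_1+N_{-1}$ and $N=N_0+N_s$. The Hamiltonian of Ref. [4], taken with periodic boundaries, is

$$
H=\sum_j\Big[qN_s^j+\frac1nP(a^j)\Big]-J\sum_{\langle jj'\rangle}\sum_{m=\pm1}\big(a_m^{j\dagger}a_m^{j'}+\text{h.c.}\big),\tag{1}
$$

$$
P(a)=g_0N(N-1)+g_1\Big[(N_0-\tfrac12)N_s+a_0^{\dagger2}a_1a_{-1}+a_1^\dagger a_{-1}^\dagger a_0^2\Big].
$$

Here $g_i=nc_i$, where $c_0,c_1$ are the collision strengths. We keep $q,J,g_0,g_1$ fixed and assume $J>0$ and $g_0>|g_1|/2$. Initially, each zero mode is in the coherent state of amplitude $\sqrt n$, with $n\ge2$, and the side modes are empty. The values used in Ref. [4] are $q=2J=4$, $g_0=2$ and $g_1=-1$.

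*Information and correlations from classical distributions* — Separate measurements on $A$ and $B$ produce a joint distribution $\mathcal O$ with mutual information

$$
I(\mathcal O^A:\mathcal O^B)=S(\mathcal O^A)+S(\mathcal O^B)-S(\mathcal O).
$$

Examples are spin readouts, homodyne distributions and the Husimi distribution $\mathcal Q$ of the modes $(a_1^j+a_{-1}^j)/\sqrt2$. The last of these defines the Wehrl mutual information.

*Connections to quantum information theory* — Measuring $B$ prepares an ensemble of states of $A$ with average $\rho^A$. Holevo's bound [19] therefore gives

$$
I(\mathcal O^A:\mathcal O^B)\le S(\rho^A).\tag{2}
$$

This remains true if only part of $B$ is measured, as in Ref. [4]. Also, the vacuum-subtracted Wigner entropy of order two equals $-\ln\operatorname{Tr}(\rho^A)^2$ [3], which is at most $S(\rho^A)$. An upper bound on the entanglement entropy thus controls all of these quantities.

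*Methods* — We first treat a general lattice with $b$ modes per site and quadratures $R^j=(R^j_1,\dots,R^j_{2b})$, governed by

$$
H=\sum_jh_j(R^j)+\sum_{\langle jj'\rangle}(R^j)^TG^{jj'}R^{j'}.\tag{3}
$$

The $h_j$ are real, symmetrically ordered polynomials of degree at most $p$, and the matrices $G^{jj'}$ are real. Both may depend on position and continuously on time, so open boundaries are included. We call a solution of the Schrödinger equation *regular* if it is a continuously differentiable curve of normalized Schwartz functions. No bounds on its high moments will be needed.

Our starting point is a dimension-free estimate for two parties, Alice and Bob.

**Lemma.** *Let $\Psi$ be a regular solution for $H_{\rm Alice}+H_{\rm Bob}+\sum_\nu X_\nu\otimes Y_\nu$, where all operators are Hermitian polynomials in finitely many quadratures. For any Hermitian polynomials $Z_\nu(\tau)$ on Bob's side, the entanglement entropy obeys*

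$$
|S(t)-S(0)|\le2\int_0^t d\tau\sum_\nu\|(X_\nu-Z_\nu)\Psi\|\,\sqrt{\operatorname{Var}Y_\nu}.\tag{4}
$$

A coupling thus creates little entanglement if Bob already holds a good copy of Alice's operator. The lemma is a state-dependent relative of the product-coupling bound of Ref. [7]. Optimizing over $Z_\nu$ corresponds to the purification formula for the quantum Fisher information [20].

Suppose that the quadratures have variance at most $V$. Applied directly to the cut, Eq. (4) gives a rate of order $V$. To do better, we hand Bob a fictitious copy of a boundary layer, using an Arthurs-Kelly measurement interaction [21]. At site $j$, the copy has resolution $1/\sigma_j$ and disturbs the original by $\sigma_j$. A bond then contributes only of order $\sigma_j/\sigma_{j'}+\sigma_{j'}/\sigma_j$ to Eq. (4). We let $\sigma_j$ fall geometrically from $\sqrt V$ to $1/\sqrt V$ across the layer, which takes of order $\ln V$ sites. This leads to our central result (SM, Sec. II).

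**Theorem 1.** *Let $\psi$ be a regular solution for Eq. (3). Suppose that throughout $[0,t]$, for all sites and bonds,*

$$
\operatorname{Var}R^j_\alpha\le V,\qquad\sum_{\alpha\beta}|G^{jj'}_{\alpha\beta}|\le\omega,\qquad\sum_{|\gamma|\ge2}V^{|\gamma|/2-1}\,\|\partial^\gamma h_j(R^j)\psi\|\le\omega,\tag{5}
$$

*where $V\ge3$ and $\gamma$ runs over multi-indices. Then every region satisfies*

$$
\big|S(\rho^A(t))-S(\rho^A(0))\big|\le C\,|\partial A|\,(\omega t+\ln V)\ln V,\tag{6}
$$

*with $C$ depending only on $D$, $b$ and $p$.*

The scale $\omega$ involves only second and higher derivatives of the Hamiltonian. It is a local oscillation frequency, and for Eq. (1) it stays bounded although the energy per well grows like $n$. The term $\omega t\ln V$ is optimal up to a constant at arbitrarily late times, even for the Wehrl mutual information (SM, Sec. V).

*Area law* — For the condensate, conservation of energy and atom number allows us to verify Eq. (5) with $\omega\le C$ and $V=3\min(e^{Ct},5n)$. This gives the following bound (SM, Sec. III).

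**Theorem 2.** *For the quench under Eq. (1), every region $A$, every $t\ge0$ and all local measurements,*

$$
I(\mathcal O^A:\mathcal O^B)\le S(\rho^A)\le C\,\min\big(|A|,\,t|\partial A|\big)\,\min(1+t,\,\ln n).\tag{7}
$$

*The constant depends only on $D,q,J,g_0,g_1$.*

At any fixed time, Eq. (7) is a strict area law whose coefficient is independent of $n$. In one dimension, the quantities it controls are bounded in the length $M$ of an interval. A logarithmic dependence on $M$, as fitted in Ref. [4] for $M\le5$, must therefore level off for these quantities. At late times, the bound is $C|\partial A|\,t\ln n$.

*Volume law and local thermalization* — An upper bound alone does not show that classical data register the entanglement. We prove that they do whenever the Bogoliubov spectrum of the chain has an unstable band and a stable zone edge, that is,

$$
g_1\ne0,\qquad\big|\,q+g_1-|g_1|\,\big|<2J.\tag{8}
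$$

The parameters of Ref. [4] satisfy this condition.

**Theorem 3.** *Let $D=1$ and assume Eq. (8). There are positive constants $c,C,\kappa,t_0,L_0$, depending only on $q,J,g_0,g_1$, with the following property. For $L\ge L_0$, every interval $A$ of length $1\le M\le L/2$, and $t_0\le t\le\kappa\ln n$, the exact dynamics satisfies*

$$
c\,t\min(M,t)\le I(\mathcal Q^A:\mathcal Q^B)\le S(\rho^A)\le C\,t\min(M,t).\tag{9}
$$

The proof is in SM, Sec. IV. Both quantities follow an area law for $M\gtrsim t$ and a volume law for $M\lesssim t$. In this window, Eq. (9) supplies the converse to Eq. (2), up to a constant, that was left open in Ref. [4].

At $t=\kappa\ln n$ and $M\ge t$, Eq. (9) gives $S(\rho^A)\ge c\kappa\,t\ln n$. Hence no bound $S(\rho^A)\le r(n)\,t|\partial A|$ can hold with $r(n)=o(\ln n)$.

Theorem 2 also limits the speed of thermalization. A region that explores a macroscopic part of its phase space has entropy $\theta|A|\ln n$ for some $\theta>0$. By Eq. (7), reaching this value takes a time

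$$
t\ge\frac{\theta}{C}\,\frac{|A|}{|\partial A|},\tag{10}
$$

independently of $n$. A rate of order $n$ would give a lower bound that vanishes like $(\ln n)/n$.

*Discussion* — We have proved a dynamical area law for an interacting condensate with optimal dependence on the atom number. It holds both for the entanglement entropy and for measured correlations. Theorem 1 applies more widely, for instance to the Bose-Hubbard model at any repulsion (SM, Sec. III).

Three limitations remain. Theorems 2 and 3 use translation invariance to turn conservation laws into local estimates. Our constants are not optimized, so the results determine scalings and give no useful numbers for twenty wells. Finally, only the upper bounds extend to the strongly non-Gaussian regime. Whether the condensate saturates Eq. (7) for $t\gg\ln n$, and whether it thermalizes, remain open.

---

# Supplementary material

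## I. Entangling rates of unbounded couplings

We prove the lemma. Let $\rho$ be Alice's state. For $0<\epsilon\le1$, define

$$
s_\epsilon(x)=\epsilon\ln\epsilon-(x+\epsilon)\ln(x+\epsilon),\qquad S_\epsilon=\operatorname{Tr}s_\epsilon(\rho).
$$

Since $s_\epsilon(x)=-x-\int_0^x\ln(y+\epsilon)\,dy$, monotone convergence gives $S_\epsilon\to S(\rho)$ as $\epsilon\to0$. The limit is finite because the second moments are finite.

The function $s_\epsilon$ is analytic near $[0,1]$ and vanishes at zero, and $\rho$ is continuously differentiable in trace norm. Hence

$$
\dot S_\epsilon=-\operatorname{Tr}[\dot\rho\ln(\rho+\epsilon)]=-2\operatorname{Im}\langle\ln(\rho+\epsilon)\Psi|H\Psi\rangle .
$$

At a fixed time, take a Schmidt decomposition $\Psi=\sum_i\sqrt{\lambda_i}\,|i,i\rangle$ with $\lambda_i>0$. The Schmidt vectors are partial inner products of $\Psi$ with square-integrable functions, so they are Schwartz functions. By Hermiticity, a term $X\otimes Y$ contributes

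$$
-\sum_{il}\sqrt{\lambda_i\lambda_l}\,\ln\frac{\lambda_i+\epsilon}{\lambda_l+\epsilon}\,\operatorname{Im}(X_{il}Y_{il})\tag{S1}
$$

to $\dot S_\epsilon$. The sum converges absolutely, because the logarithm is bounded and $\sum_{il}\sqrt{\lambda_i\lambda_l}\,|X_{il}Y_{il}|\le\|X\Psi\|\|Y\Psi\|$. Only $i\ne l$ contributes. Thus local terms drop out, and we may subtract the mean of $Y$.

Set $\Theta=(X-Z)\Psi$. Its components are $\Theta_{il}=\langle i,l|\Theta\rangle=\sqrt{\lambda_l}X_{il}-\sqrt{\lambda_i}Z_{li}$. Since $X$ and $Z$ are Hermitian,

$$
(\lambda_l-\lambda_i)X_{il}=\sqrt{\lambda_l}\,\Theta_{il}-\sqrt{\lambda_i}\,\Theta_{li}^* .
$$

The logarithmic mean is at least the geometric mean, so

$$
\sqrt{\lambda_i\lambda_l}\,\Big|\ln\frac{\lambda_i+\epsilon}{\lambda_l+\epsilon}\Big|\le\sqrt{\lambda_i\lambda_l}\,\Big|\ln\frac{\lambda_i}{\lambda_l}\Big|\le|\lambda_i-\lambda_l| .
$$

By the Cauchy-Schwarz inequality, the modulus of (S1) is therefore at most

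$$
\sum_{il}\big(\sqrt{\lambda_l}\,|\Theta_{il}|+\sqrt{\lambda_i}\,|\Theta_{li}|\big)|Y_{il}|\le2\|\Theta\|\,\|Y\Psi\| .
$$

Summing over couplings, integrating in time and letting $\epsilon\to0$ proves Eq. (4). ∎

## II. Copying the boundary layer

We prove Theorem 1.

*The layer* — Let $\ell=\lceil2\ln V\rceil\ge3$ and smooth the indicator function of $A$:

$$
\mu_j=\ell^{-D}\sum_{x\in\{0,\dots,\ell-1\}^D}1_A(j+x).
$$

Neighboring sites satisfy $|\mu_j-\mu_{j'}|\le1/\ell$. Let $|\partial_iA|$ count the boundary bonds in direction $i$. Splitting $x$ into unit steps gives $\sum_j|1_A(j+x)-1_A(j)|\le\sum_ix_i|\partial_iA|$. Averaging over $x$ yields

$$
\sum_j|\mu_j-1_A(j)|\le\ell\,|\partial A|/2 .
$$

Define the core $\mathcal C=\{\mu_j\ge3/4\}$, the exterior $\mathcal E=\{\mu_j\le1/4\}$, and the layer $\mathcal L$ of all other sites. No bond joins $\mathcal C$ to $\mathcal E$. On $\mathcal L$ and on the symmetric difference $A\triangle\mathcal C$ we have $|\mu_j-1_A(j)|\ge1/4$. Hence

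$$
|\mathcal L|\le2\ell|\partial A|,\qquad|A\triangle\mathcal C|\le2\ell|\partial A|.\tag{S2}
$$

Set $\sigma_j=V^{1-2\mu_j}$ on $\mathcal L$, $\sigma_j=V^{-1/2}$ on $\mathcal C$, and $\sigma_j=V^{1/2}$ on $\mathcal E$. Then

$$
V^{-1/2}\le\sigma_j\le V^{1/2},\qquad\sigma_j/\sigma_{j'}\le e\ \text{ for neighbors}.\tag{S3}
$$

*The copy* — Consider a site of $\mathcal L$ and suppress its label. Write $[R_\alpha,R_\beta]=i\Omega_{\alpha\beta}$, with $\Omega^T=-\Omega$ and $\Omega^2=-1$. Add $2b$ ancilla modes with $[\xi_\alpha,\eta_\beta]=i\delta_{\alpha\beta}$. Prepare them in the centered pure Gaussian product state with $\langle\xi_\alpha^2\rangle=\sigma^2/2$ and $\langle\eta_\alpha^2\rangle=1/(2\sigma^2)$.

For the unitary $U=\exp(-i\xi^T\Omega R)$, the commutator series terminate and give

$$
U^\dagger RU=R+\xi,\qquad U^\dagger\xi U=\xi,\qquad U^\dagger\eta U=\eta-\Omega R-\tfrac12\Omega\xi .
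$$

The ancilla operator $\tilde R=\Omega\eta+\xi/2$ will serve as the copy of $R$. It satisfies

$$
U^\dagger\tilde RU=R+\xi+\Omega\eta,\qquad U^\dagger(\tilde R-R)U=\Omega\eta.\tag{S4}
$$

From now on, $U$ denotes the product of these unitaries over $\mathcal L$, and $\Phi$ the state of all ancillas. Then

$$
\Psi(\tau)=U\big(\psi(\tau)\otimes\Phi\big)
$$

is a regular solution for the Hamiltonian $UHU^\dagger$. Alice receives the physical modes in $\mathcal C\cup\mathcal L$. Bob receives those in $\mathcal E$ and all ancillas. We denote their entanglement entropy by $\tilde S$.

*Comparing the entropies* — A mode whose quadrature variances are at most $v$ has at most the entropy of a thermal state with occupation $v-1/2$. That entropy is

$$
\int_{v-1/2}^{v+1/2}(1+\ln x)\,dx\le\ln(ev).\tag{S5}
$$

The unitary $U$ leaves the state of $\mathcal C$ unchanged. In $\Psi$, the physical modes of $\mathcal L$ have variances at most $2V$. By subadditivity and the Araki-Lieb inequality, adding or removing a mode changes an entropy by at most the entropy of that mode. With Eq. (S2), we obtain throughout $[0,t]$

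$$
|\tilde S-S(\rho^A)|\le b\big(|\mathcal L|+|A\triangle\mathcal C|\big)\ln(2eV)\le C|\partial A|\ln^2V.\tag{S6}
$$

*Bond terms* — Write $UR^jU^\dagger=x^j+y^j$, where $x^j$ belongs to Alice and $y^j$ to Bob:

$$
(x^j,y^j)=\begin{cases}(R^j,\,0),&j\in\mathcal C,\\(R^j,\,-\xi^j),&j\in\mathcal L,\\(0,\,R^j),&j\in\mathcal E.\end{cases}
$$

A bond couples the parties only through the products $x^j_\alpha y^{j'}_\beta$ and $y^j_\alpha x^{j'}_\beta$. These vanish unless the bond touches $\mathcal L$.

For $X=x^j_\alpha$, choose $Z=\tilde R^j_\alpha$ on $\mathcal L$ and $Z=\langle R^j_\alpha\rangle$ on $\mathcal C$. Equations (5) and (S4) give, in every case,

$$
\|(X-Z)\Psi\|\le1/\sigma_j,\qquad\sqrt{\operatorname{Var}y^{j'}_\beta}\le\sigma_{j'} .
$$

By Eq. (S3), each of the at most $2D|\mathcal L|$ relevant bonds contributes at most $4e\omega$ to the rate in Eq. (4).

*On-site terms* — Only sites in $\mathcal L$ couple the parties. Let $\zeta$ be a tuple of linear ancilla operators. Since $e^{iz\cdot(R+\zeta)}=e^{iz\cdot R}e^{iz\cdot\zeta}$, Taylor's formula

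$$
h(R+\zeta)=\sum_\gamma\partial^\gamma h(R)\otimes\zeta^\gamma/\gamma!
$$

holds exactly, with every factor symmetrically ordered. The couplings contained in $Uh(R)U^\dagger=h(R-\xi)$ are thus

$$
X_\gamma=\partial^\gamma h(R),\qquad Y_\gamma=(-\xi)^\gamma/\gamma!,\qquad|\gamma|\ge1 .
$$

They satisfy $\|Y_\gamma\Psi\|\le C\sigma^{|\gamma|}$. Choose $Z_\gamma=\partial^\gamma h(\tilde R)$. Equation (S4) and Taylor's formula give

$$
U^\dagger(Z_\gamma-X_\gamma)\Psi=\sum_{|\delta|\ge1}\frac1{\delta!}\,\partial^{\gamma+\delta}h(R)\psi\otimes\big[(\xi+\Omega\eta)^\delta-\xi^\delta\big]\Phi.\tag{S7}
$$

Each summand is a product vector, so its norm factorizes. This is why no higher moments of $\psi$ appear.

The bracket in Eq. (S7) is a sum of products of $|\delta|$ ancilla quadratures. Each product contains some number $r$ of factors $\eta$, with $1\le r\le|\delta|$, and has norm at most $C\sigma^{|\delta|-2r}$ on $\Phi$. After multiplication by $\|Y_\gamma\Psi\|$, the exponent of $\sigma$ is $|\gamma|+|\delta|-2r$. Its modulus is at most $|\gamma|+|\delta|-2$. Equations (S3) and (5) therefore imply

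$$
\sum_{|\gamma|\ge1}\|(X_\gamma-Z_\gamma)\Psi\|\,\|Y_\gamma\Psi\|\le C\sum_{|\gamma|\ge2}V^{|\gamma|/2-1}\|\partial^\gamma h(R)\psi\|\le C\omega .
$$

*Conclusion* — Adding bond and on-site terms, the lemma yields

$$
|\tilde S(t)-\tilde S(0)|\le C\omega t\,|\mathcal L|\le C\omega t\,|\partial A|\ln V .
$$

Using Eq. (S6) at times $0$ and $t$ proves Eq. (6). ∎

## III. Mode occupations at all times

We prove Theorem 2. The expansion around a coherent state and the use of Grönwall's inequality follow the standard approach to mean-field limits [22–24]. Translation invariance makes the estimates uniform in $L$.

The Hamiltonian (1) preserves the finite-dimensional sectors of fixed total atom number, on which its norm grows at most quadratically. All moments of that number are finite and conserved, so the solution is regular.

*Stability* — Apply $\pm(X^\dagger Y+Y^\dagger X)\le X^\dagger X+Y^\dagger Y$ with $X=a_1^\dagger a_0$ and $Y=a_0^\dagger a_{-1}$. This gives

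$$
\pm(a_0^{\dagger2}a_1a_{-1}+\text{h.c.})\le N_0N_s+N .
$$

Since $N_0N_s\le N^2/4$, it follows that

$$
P(a)\ge uN^2-CN,\qquad u=g_0-|g_1|/2>0.\tag{S8}
$$

*Fluctuations* — We evolve with $K=H-2g_0\sum_jN^j$ in place of $H$. This only rotates the phase of every mode, and changes neither $S(\rho^A)$ nor the Wehrl mutual information.

Set $d_0=a_0-\sqrt n$ and $d_{\pm1}=a_{\pm1}$, so that the initial state is the vacuum of the $d$ modes. The terms linear in $d$ cancel. Up to a constant,

$$
K=K_2+n^{-1/2}K_3+n^{-1}K_4.\tag{S9}
$$

All three operators are normally ordered and independent of $n$. Here $K_3$ is a sum of on-site cubic terms, $K_4=\sum_jP(d^j)$, and

$$
K_2=\sum_j\Big[g_0:\!(d_0^j+d_0^{j\dagger})^2\!:+\,(q+g_1)N_s^j+g_1\big(d^j_1d^j_{-1}+\text{h.c.}\big)\Big]+H_J,\tag{S10}
$$

where $H_J$ is the tunneling term of Eq. (1).

Let $\mathcal N^j=\sum_md_m^{j\dagger}d_m^j$. The moments

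$$
\nu=\langle\mathcal N^j+1\rangle,\qquad\chi=\langle(\mathcal N^j+1)^2\rangle
$$

are independent of $j$. Acting on $\psi$, an on-site polynomial in $d,d^\dagger$ of degree one or two gives a vector of norm at most $C\sqrt\nu$ or $C\sqrt\chi$, respectively. Quadratic terms thus have expectation at most $C\nu$ in modulus, and on-site cubic terms at most $C\sqrt{\nu\chi}$.

The expectation of Eq. (S9) vanishes initially and is conserved. Dividing by $L^D$ and applying Eq. (S8) to the $d$ modes gives $u\chi/n\le C\nu+C\sqrt{\nu\chi/n}$. Hence

$$
\chi\le Cn\nu.\tag{S11}
$$

Since $K_4$ commutes with $\sum_j\mathcal N^j$, we also have $|\dot\nu|\le C\nu+C\sqrt{\nu\chi/n}\le C\nu$, with $\nu(0)=1$. Finally, $\mathcal N^j\le2N^j+2n$ and $\langle N^j\rangle=n$. Together these give

$$
\nu(t)\le\min(e^{Ct},5n).\tag{S12}
$$

*Applying Theorem 1* — Each quadrature variance is at most $2\nu$. On $[0,t]$ we may therefore take $V=3\min(e^{Ct},5n)$, so that $\ln V\le C\min(1+t,\ln n)$. By Eqs. (S9), (S11) and (S12),

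$$
\|\partial^\gamma h\,\psi\|\le C\times\begin{cases}1+\sqrt{\nu/n}+\sqrt\chi/n\le C,&|\gamma|=2,\\ n^{-1/2}+\sqrt\nu/n\le Cn^{-1/2},&|\gamma|=3,\\ n^{-1},&|\gamma|=4.\end{cases}
$$

As $V\le15n$, Eq. (5) holds with $\omega\le C$.

For $t\ge1$ we have $\ln V\le Ct$, and Theorem 1 gives $S(\rho^A)\le Ct|\partial A|\ln V$. For $t\le1$ we have $V\le C$, and the lemma, applied directly to the cut with $Z_\nu=\langle X_\nu\rangle$, gives the same bound. Lastly, Eq. (S5) gives $S(\rho^A)\le3|A|\ln(eV)$. These estimates and Eq. (2) prove Eq. (7). ∎

*Bose-Hubbard model* — Consider one species with tunneling $J>0$ and interaction $c_0N(N-1)$, where $c_0\ge0$. Take any translation-invariant Schwartz initial state with $\langle N^j\rangle=n\ge2$ and $\langle(N^j)^2\rangle\le2n^2$, such as a Mott state.

The tunneling energy per site is at most $2DJn$ in modulus. Energy conservation thus gives $c_0\langle(N^j)^2\rangle\le3c_0n^2+4DJn$ at all times. Equation (5) follows with $V=2n+1$ and $\omega=C(J+c_0n)$. Hence

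$$
|S(\rho^A(t))-S(\rho^A(0))|\le C|\partial A|\,\big[(J+c_0n)t+\ln n\big]\ln n,
$$

with $C$ depending only on $D$.

## IV. Lower bound on the Wehrl mutual information

The upper bounds in Theorem 3 follow from Theorem 2. For the lower bound, let $t\ge1$ and work in the frame of $K$. We keep only the real parts $\phi^j$ of the Husimi variables $\alpha^j=(\phi^j+i\pi^j)/\sqrt2$, which cannot increase the mutual information. The subscript "Gauss" refers to evolution under $K_2$.

### A. Comparison with the Gaussian model

We first show that on any set $\Lambda$ of $m$ wells,

$$
\|\mathcal Q^\Lambda-\mathcal Q^\Lambda_{\rm Gauss}\|_1\le m\,e^{Ct}/\sqrt n.\tag{S13}
$$

Fix a function $F$ with $|F|\le1$. For a trace-class operator $T$ on the measured modes, let

$$
\hat F_T=\int\frac{d^{2m}\alpha}{\pi^m}\,F(\alpha)\,\mathcal D_\alpha T\mathcal D_\alpha^\dagger,
$$

where $\mathcal D_\alpha$ is the displacement operator. The displaced copies of any unit vector resolve the identity. The singular value decomposition and the Cauchy-Schwarz inequality therefore give $\|\hat F_T\|\le\|T\|_1$.

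Write $\hat F$ for the case $T=|0\rangle\langle0|$. Its expectation is the Husimi average of $F$. For a linear combination $v\cdot R$ of the quadratures of the $d$ modes, we have $[v\cdot R,\hat F_T]=\hat F_{[v_\Lambda\cdot R,\,T]}$, where $v_\Lambda$ is the projection of $v$ onto the measured modes. Hence

$$
\|[v\cdot R,\hat F]\|\le C|v_\Lambda|,\qquad\|[v'\cdot R,[v\cdot R,\hat F]]\|\le C|v_\Lambda||v'_\Lambda|,
$$

with $C$ independent of $m$. All higher commutators are bounded too, so $\hat F$ preserves Schwartz space.

Under $K_2$, the quadratures evolve by a matrix whose absolute row and column sums are at most $e^{C|\tau|}$. For $\hat F(\tau)=e^{iK_2\tau}\hat Fe^{-iK_2\tau}$ and $\tau\ge0$, this implies

$$
\sum_j\Big(\sum_\alpha\|[R^j_\alpha,\hat F(\tau)]\|+\sum_{\alpha\beta}\|[R^j_\beta,[R^j_\alpha,\hat F(\tau)]]\|\Big)\le Cm\,e^{C\tau}.\tag{S14}
$$

Duhamel's formula reads

$$
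\langle\hat F\rangle-\langle\hat F\rangle_{\rm Gauss}=i\int_0^td\tau\,\langle\psi(\tau)|\,[n^{-1/2}K_3+n^{-1}K_4,\hat F(t-\tau)]\,|\psi(\tau)\rangle .
$$

Expand the commutator by the Leibniz rule. Each term contains one factor $[R^j_\alpha,\hat F(t-\tau)]$, and at most two further quadratures for $K_3$ or three for $K_4$. Move at most one quadrature across that factor, at the cost of a double commutator. For $K_3$, this leaves at most one quadrature on each side. For $K_4$, it leaves at most two on one side and one on the other.

The integrand is therefore bounded by the sum in Eq. (S14), taken at time $t-\tau$, multiplied by

$$
C\big(n^{-1/2}\nu+n^{-1}\sqrt{\nu\chi}\big)\le Ce^{C\tau}/\sqrt n .
$$

Here we used Eqs. (S11) and (S12). Taking the supremum over $F$ proves Eq. (S13).

Next we compare entropies. Let $\mathcal O,\mathcal O'$ be the exact and Gaussian densities of $\phi^\Lambda$, and let $\epsilon=\|\mathcal O-\mathcal O'\|_1/2$. Both densities are bounded by one, since they are convolutions with vacuum noise. Their second moments per coordinate are at most $e^{Ct}$. For $\epsilon>0$, decompose them into probability densities as

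$$
\mathcal O=(1-\epsilon)\mathcal O_0+\epsilon\mathcal O_1,\qquad\mathcal O'=(1-\epsilon)\mathcal O_0+\epsilon\mathcal O_1',
$$

where $\mathcal O_0\propto\min(\mathcal O,\mathcal O')$. The densities $\mathcal O_1,\mathcal O_1'$ are bounded by $1/\epsilon$ and have second moments at most $e^{Ct}/\epsilon$. Their entropies thus lie between $\ln\epsilon$ and $(m/2)\ln(2\pi e^{1+Ct}/\epsilon)$. The entropy of a binary mixture exceeds the average entropy by an amount between $0$ and $\ln2$. Hence

$$
|S(\mathcal O)-S(\mathcal O')|\le\ln2+C\epsilon\,m\,[t+\ln(1/\epsilon)].\tag{S15}
$$

For $m\le Ct$ and $t\le\kappa\ln n$ with $\kappa$ small, Eq. (S13) gives $\epsilon\le e^{-t}$. The right side of Eq. (S15) is then bounded. Consequently, exact and Gaussian mutual informations within such a set $\Lambda$ differ by at most a constant.

### B. A sampling inequality

We need an elementary discrete inequality of Turán-Remez type (compare Ref. [25]). Let $v$ be supported on $M$ consecutive wells, and set $\hat v(k)=\sum_jv_je^{ikj}$ for $k\in2\pi\mathbb Z/L$. For an arc $\mathcal I$ of length $\vartheta\le\pi$ and $M\le\vartheta L/2\pi$, we claim

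$$
\frac1L\sum_{k\in\mathcal I}|\hat v(k)|^2\ge e^{-CM}|v|^2,\tag{S16}
$$

where $C$ depends only on $\vartheta$.

Put $s=\lfloor\vartheta L/2\pi M\rfloor\ge\vartheta L/4\pi M$. The arc contains $s$ disjoint progressions of $M$ momenta, with step $\Delta=2\pi s/L\ge\vartheta/2M$. Within a progression, the points $z_i=e^{ik_i}$ satisfy $|z_i-z_l|\ge2\Delta|i-l|/\pi$.

Up to a phase, $\hat v$ is a polynomial in $e^{ik}$ of degree less than $M$. Parseval's identity and Lagrange interpolation give

$$
|v|\le\max_k|\hat v(k)|\le\sum_{i=0}^{M-1}\frac{(\pi/\Delta)^{M-1}}{i!\,(M-1-i)!}\,|\hat v(k_i)|\le\Big(\frac{4\pi e}{\vartheta}\Big)^M\max_i|\hat v(k_i)| .
$$

Squaring and summing over the $s$ progressions proves Eq. (S16).

### C. Short intervals

Under Eq. (S10), the measured modes decouple from all others. With $\varepsilon_k=q+g_1-2J\cos k$, their quadratures obey

$$
\dot\phi_k=(\varepsilon_k-g_1)\pi_k,\qquad\dot\pi_k=-(\varepsilon_k+g_1)\phi_k .
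$$

Including the vacuum noise of the measurement, the outcomes $\phi^j$ are Gaussian with spectral density

$$
f(k)=\frac12+\frac12\Big[\cos^2(E_kt)+(\varepsilon_k-g_1)^2\,\frac{\sin^2(E_kt)}{E_k^2}\Big],\qquad E_k^2=\varepsilon_k^2-g_1^2 .
$$

Condition (8) means $\varepsilon_0<|g_1|<\varepsilon_\pi$ with $g_1\neq0$. It has two consequences:

1. On some fixed arc, $E_k^2\le-\lambda^2$ with $\lambda>0$. There $f\ge e^{2\lambda t}/8$.
2. On a fixed arc around $k=\pi$, $E_k^2$ is bounded below by a positive number. There $f\le C_0$.

Moreover, $f\le e^{Ct}$ everywhere. Define the trigonometric polynomial of degree $r$

$$
w(k)=C_0^{-1}\sin^{2r}(k/2),\qquad r=\lceil C_1t\rceil .
$$

Outside the second arc, $\sin^2(k/2)$ is bounded away from one. For $C_1$ large, we thus have $wf\le1$ everywhere. On a sufficiently short arc around $\pi$, independent of $t$, we also have $w\ge C_0^{-1}e^{-\lambda t}$.

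Let $\Lambda$ consist of the wells within distance $r$ of $A$, and let $\Gamma$ be the Gaussian covariance matrix of $\phi^\Lambda$. The covariance of $\phi^A$ conditioned on the other wells of $\Lambda$ is the inverse of $(\Gamma^{-1})_{AA}$. Hence

$$
I_{\rm Gauss}(\phi^A:\phi^{\Lambda\setminus A})=\tfrac12\ln\det\Gamma_{AA}+\tfrac12\ln\det(\Gamma^{-1})_{AA}.\tag{S17}
$$

Assume $M\le\delta L$ for a small constant $\delta>0$, and let $v$ be real and supported on $A$. Equation (S16) on the unstable arc gives

$$
v^T\Gamma v=\frac1L\sum_kf|\hat v|^2\ge e^{2\lambda t-CM}|v|^2 .
$$

The vector $y$ defined by $\hat y=w\hat v$ is real and supported on $\Lambda$. Completing the square and using Eq. (S16) near $k=\pi$ gives

$$
v^T\Gamma^{-1}v\ge2y^Tv-y^T\Gamma y=\frac1L\sum_k(2w-w^2f)|\hat v|^2\ge\frac1L\sum_kw|\hat v|^2\ge e^{-\lambda t-CM}|v|^2 .
$$

Thus the mutual information (S17) is at least $M(\lambda t-CM)/2$. For $\delta$ small enough and $M\le\delta t$, this is at least $\lambda Mt/4$.

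In this range $|\Lambda|\le Ct$, so Sec. IV A transfers the bound to the exact state with the loss of a constant. Choosing $t_0$ large absorbs that loss. We conclude that

$$
I(\phi^A:\phi^B)\ge\lambda Mt/8\qquad\text{for }1\le M\le\delta\min(t,L),\quad t_0\le t\le\kappa\ln n.\tag{S18}
$$

### D. Long intervals

We use the standard concavity of block entropies [26]. Let $S_M$ be the entropy of the exact outcomes $\phi^j$ on $M$ consecutive wells. By translation invariance and strong subadditivity, $S_{M+1}+S_{M-1}\le2S_M$. The mutual information $S_M+S_{L-M}-S_L$ is therefore concave in $M$ and symmetric about $L/2$. It follows that it is nondecreasing for $M\le L/2$.

Take $t_0,L_0\ge1/\delta$ and apply Eq. (S18) to the length

$$
M_0=\min\big(M,\lfloor\delta t\rfloor,\lfloor\delta L\rfloor\big)\ge\tfrac\delta2\min(M,t).
$$

This gives $I(\mathcal Q^A:\mathcal Q^B)\ge(\lambda\delta/16)\,t\min(M,t)$ and completes the proof of Theorem 3. ∎

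## V. Optimality of Theorem 1 at late times

Take a ring with two species. One tunnels with amplitude $J$ and the other is static. Let $A$ be half of the ring. Prepare each site of $A$ in a two-mode squeezed vacuum with occupation $n\ge1$ per mode, and leave $B$ empty. Initially $S(\rho^A)=0$, and Eq. (5) holds with $V=2n+1$ and $\omega=2J$.

Let $\mathcal Q$ be the Husimi distribution of both species. Conditioned on the outcomes of the static modes, the mobile modes are in a coherent state at all times. The conditional Wehrl entropy of $B$ therefore takes its vacuum value.

Without conditioning, the mobile modes in $B$ are in a phase-invariant Gaussian state with occupation matrix $n\Pi$. Here $\Pi$ is the time-evolved one-particle projector onto $A$, compressed to $B$, so $0\le\Pi\le1$. By concavity of the logarithm,

$$
S(\rho^A)\ge I(\mathcal Q^A:\mathcal Q^B)\ge\operatorname{tr}\ln(1+n\Pi)\ge\ln(1+n)\operatorname{tr}\Pi .
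$$

As $L\to\infty$, $\operatorname{tr}\Pi$ tends to $\sum_r|r|\,\mathrm J_r(x)^2$, where $\mathrm J_r$ are Bessel functions and $x=2Jt$. The distribution $\mathrm J_r(x)^2$ has second moment $m_2=x^2/2$ and fourth moment $m_4=3x^4/8+x^2/2$. By Hölder's inequality, the sum is at least $m_2^{3/2}/m_4^{1/2}$, which exceeds $x/3$ for $x\ge1$.

For every $t\ge1/\omega$ and sufficiently large $L$, we thus have

$$
S(\rho^A)\ge I(\mathcal Q^A:\mathcal Q^B)\ge\tfrac13\,\omega t\,\ln(1+n).
$$

This matches Eq. (6) up to a constant whenever $\omega t\ge\ln V$. ∎
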